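\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usetikzlibrary{calc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\numberwithin{figure}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PPP}{\mathcal P}
\newcommand{\KKK}{\mathcal K}
\newcommand{\MMM}{\mathcal M}
\newcommand{\ZZZ}{\mathcal Z}
\newcommand{\SSSS}{\mathfrak S}
\newcommand{\Cham}{\mathbf C}
\newcommand{\weyl}{\mathbf w}
\newcommand{\OG}{\mathrm O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\vcd}{\operatorname{vcd}}
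\newcommand{\mr}{\operatorname{mr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\angs}[1]{\langle #1\rangle}
\newcommand{\tilD}{\widetilde D}
\newcommand{\tilE}{\widetilde E}

\begin{document}

\title[Counterexamples to Mukai's conjecture]
{Counterexamples to Mukai's conjecture on the automorphism groups of elliptic $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mukai conjectured that the virtual cohomological dimension of the automorphism group of an elliptic $K3$ surface is the largest Mordell--Weil rank of its genus one fibrations. The counterexamples known so far have small Picard number and no fibration with a section.

We disprove the conjecture for elliptic $K3$ surfaces with a section. Our examples have Picard numbers $18$ and $19$. Their largest Mordell--Weil ranks are $1$ and $2$, and their automorphism groups have virtual cohomological dimensions $2$ and $3$. In the first case we determine the automorphism group completely. It is a Coxeter group with five generators, which is Gromov hyperbolic and not virtually free.
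\end{abstract}

\keywords{K3 surface, automorphism group, cohomological dimension, Leech root}
\subjclass{14J28, 14J50, 20F55}
\maketitle

\section{Introduction}

\subsection{Main results}
Let $X$ be a complex projective $K3$ surface with a genus one fibration, and let $S_X$ be its N\'eron--Severi lattice. The \emph{Mordell--Weil rank} of a genus one fibration is the rank of the group of sections of its Jacobian fibration. We write $\mr(X)$ for the maximum of this rank over all genus one fibrations of $X$, and $\vcd\Aut(X)$ for the cohomological dimension of a torsion-free subgroup of finite index in $\Aut(X)$. Mordell--Weil groups act on $X$ by translations, so $\vcd\Aut(X)\ge\mr(X)$. Mukai~\cite{Mukai} conjectured that
\begin{equation}\label{eq:Mukai}
\vcd\Aut(X)=\mr(X)
\end{equation}
for every elliptic $K3$ surface $X$.

Root lattices are negative-definite in this paper, and $U$ is the even unimodular lattice of signature $(1,1)$. We put
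\[
S_1:=U\oplus E_8\oplus E_7\oplus\angs{-4},\qquad
S_2:=U\oplus E_8\oplus E_8\oplus\angs{-14}.
\]
These lattices embed primitively into the $K3$ lattice, with orthogonal complements $U\oplus\angs{4}\oplus\angs{-2}$ and $U\oplus\angs{14}$. They are therefore the N\'eron--Severi lattices of the very general members of families of $K3$ surfaces of dimensions $2$ and $1$. Since they contain $U$, these surfaces have elliptic fibrations with a section.

\begin{theorem}\label{thm:main}
Let $k\in\{1,2\}$, and let $X$ be a $K3$ surface with $S_X\cong S_k$. Then
\[
\mr(X)=k\qquad\text{and}\qquad \vcd\Aut(X)=k+1.
\]
In particular, Mukai's conjecture is false for elliptic $K3$ surfaces with a section.
\end{theorem}

For $k=1$, we can describe the whole group.

\begin{theorem}\label{thm:Coxeter}
If $S_X\cong S_1$, then $\Aut(X)$ is the Coxeter group generated by five involutions $g_1,\dots,g_5$ with the defining relations
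\[
(g_1g_2)^3=(g_2g_3)^2=(g_3g_4)^2=(g_4g_1)^2=(g_3g_5)^2=1.
\]
\end{theorem}

\begin{corollary}\label{cor:surface}
If $S_X\cong S_1$, then $\Aut(X)$ is Gromov hyperbolic and contains the fundamental group of a closed surface of genus at least $2$. In particular, it is not virtually free.
\end{corollary}

Counterexamples with a section cannot come in an infinite series of lattices. The following is a routine consequence of Siegel's formula.

\begin{proposition}\label{prop:finite}
Up to isomorphism, only finitely many lattices containing $U$ occur as $S_X$ for a $K3$ surface $X$ that violates~\eqref{eq:Mukai}.
\end{proposition}

We do not determine this finite list. Mukai also made his conjecture for Enriques and Coble surfaces, which we do not treat.

Our proofs use Borcherds' method, and need no machine computation. We realize $S_k$ as the orthogonal complement of $D_7\oplus A_1$ or $A_6\oplus A_1$ in the even unimodular lattice of signature $(1,25)$. Conway's tessellation then cuts the ample cone into pieces, and the dual cell complex is contractible of dimension $k+1$. Some of its cells of top dimension correspond to root systems of type $D_8+A_2$, and we assemble such cells into a nonzero cycle. On the other hand, a fibration of Mordell--Weil rank $k+1$ would require a Niemeier root system with a component $D_8$ or $E_8$ together with a component $A_n$. There is no such root system.

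\subsection{Previous studies of Mukai's conjecture}
In 1981, Nikulin~\cite{Nikulin81} proved that $\mr(X)=0$ implies the finiteness of $\Aut(X)$, provided that $X$ has a fibration with a section or has Picard number at least $6$. In 1983, Vinberg~\cite{Vinberg83} computed the automorphism groups of the singular $K3$ surfaces of discriminants $3$ and $4$. Both groups are virtually free, and both surfaces have $\mr(X)=1$. These results agree with~\eqref{eq:Mukai}, which Mukai~\cite{Mukai} proposed in 2018.

In 2023, Takatsu~\cite{Takatsu} expressed $\vcd\Aut(X)$ through the dimension of a boundary of the ample cone, and confirmed~\eqref{eq:Mukai} for certain surfaces whose ample cones give sphere packings. He and Kikuta~\cite{Kikuta24} independently proved that $\Aut(X)$ is geometrically finite.

In 2025, Fujiwara, Oguiso and Yu~\cite[Remark~1.5]{FOY} observed that~\eqref{eq:Mukai} needs an additional hypothesis. Nikulin's lattice $\angs{32}\oplus D_4$ gives $\mr(X)=0$ and an infinite automorphism group. This example has Picard number $5$ and no fibration with a section, and by Nikulin's theorem it has no analogue once either restriction is dropped. Theorem~\ref{thm:main} shows that the conjecture fails even under both of Nikulin's hypotheses.

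The same authors found the $166$ N\'eron--Severi lattices of rank at least $6$ for which $\Aut(X)$ is non-elementary hyperbolic. They asked which of these groups are virtually free, and asked for explicit descriptions, especially of groups that are not virtually free~\cite[Question~1.9]{FOY}. Theorem~\ref{thm:Coxeter} gives such a description. To our knowledge, it is the first proof that a group in their list is not virtually free. For hyperbolic automorphism groups in Picard number $4$, see Kikuta~\cite{Kikuta26}.

The tessellation that we use is due to Borcherds~\cite{Bor87,Bor98}, and was brought into the geometry of $K3$ surfaces by Kondo~\cite{Kondo}. Borcherds~\cite{Bor98} and Allcock~\cite{Allcock} obtained upper bounds on cohomological dimensions from complexes of the same kind as ours. We take the notion of an inner face from Shimada~\cite{Shimada}, who derives defining relations of $\Aut(X)$ from inner faces of codimension $2$; see also~\cite{DS}. Brink~\cite{Brink} discovered the role of cycles of a Coxeter diagram in the centralizer of a reflection, which underlies Section~\ref{sec:relations}. Our calculation of $\mr(X)$ is a form of the Kneser--Nishiyama method~\cite{Nishiyama}. The main new step is the construction of the cycle in Section~\ref{subsec:marked}.

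\subsection{Plan of this paper}
Section~\ref{sec:Leech} determines two graphs of Leech roots. In Section~\ref{sec:NS}, we set up Borcherds' method for $S_1$ and $S_2$ and compute $\mr(X)$. In Section~\ref{sec:faces}, we construct the cycle and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:Coxeter} and its corollary are proved in Section~\ref{sec:relations}, and Proposition~\ref{prop:finite} in Section~\ref{sec:finite}.

\section{Leech roots}\label{sec:Leech}
In Section~\ref{subsec:Conway}, we collect the known facts that we need. In Section~\ref{subsec:cusp}, we examine one cusp of the Conway chamber. From this cusp we read off, in Section~\ref{subsec:graphs}, the Leech roots orthogonal to a diagram of type $D_8$ or $D_7$.

\subsection{Conway chambers and their faces}\label{subsec:Conway}
A \emph{root} is a vector of square-norm $-2$. Let $L$ be the even unimodular lattice of signature $(1,25)$, let $\PPP_L$ be a positive cone, and let $\OG^+(L)$ be the group of isometries preserving $\PPP_L$. Let $W(L)$ be the group generated by the reflections in the roots. The hyperplanes orthogonal to the roots divide $\PPP_L$ into relatively open convex cones, whose closures in $\PPP_L$ we call \emph{faces}. For a face $F$, let $\Phi_F$ be the system of roots orthogonal to $F$. We fix a face $\Cham$ of dimension $26$.

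We use the following results of Conway~\cite{Conway} and Niemeier~\cite{Niemeier}, together with the general theory of reflection groups. See~\cite[Chapters~16, 18, 27]{CS} and~\cite{Vinberg85}.

\smallskip
(a) There is an isotropic vector $\weyl\in L$ such that the simple roots of $\Cham$ form the set
\[
\Pi=\{\,r\in L\mid \angs{r,r}=-2,\ \angs{r,\weyl}=1\,\}
\]
of \emph{Leech roots}. There is a bijection $\lambda\mapsto r_\lambda$ from the Leech lattice to $\Pi$ with $\angs{r_\lambda,r_\mu}=|\lambda-\mu|^2/2-2$. The stabilizer $\Aut(\Cham)$ of $\Cham$ equals the stabilizer of $\weyl$, and is the group of affine isometries of the Leech lattice. We have $\OG^+(L)=W(L)\rtimes\Aut(\Cham)$.

We regard a subset of $\Pi$ as a graph, in which distinct roots $r,r'$ are joined by $\angs{r,r'}\ge0$ edges. It is \emph{spherical} if it is an ordinary Dynkin diagram. A spherical set has diameter at most $\sqrt6$ in the Leech lattice. Hence a nonempty spherical set has a finite stabilizer in $\Aut(\Cham)$ and lies in only finitely many spherical sets, and the spherical sets form finitely many orbits.

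\smallskip
(b) Every face $F$ is $W(L)$-equivalent to $\Cham_J:=\Cham\cap J^\perp$ for a unique spherical set $J$, which we call the \emph{label} of $F$. The root system $\Phi_F$ has Dynkin diagram $J$, and its Weyl group is the stabilizer of $F$ in $W(L)$. The \emph{walls} of $F$, that is, the faces of codimension one in $F$, correspond bijectively through their labels to the spherical sets obtained by adding one root to $J$. An element of $\OG^+(L)$ acts on labels through its image in $\Aut(\Cham)$.

\smallskip
(c) For a primitive isotropic vector $z\in L$, the lattice $M_z:=z^\perp/\ZZ z$ is even unimodular of rank $24$. Its root system is empty or has rank $24$. If it has a component $D_8$, then it is $3D_8$. If it has a component $E_8$, then it is $3E_8$ or $D_{16}+E_8$.

\smallskip
(d) If $z$ lies in the closure of $\Cham$, then $\Pi_z:=\Pi\cap z^\perp$ is the disjoint union of the affine Dynkin diagrams of the components of the root system of $M_z$. Each of them has null vector $z$. Every connected affine Dynkin diagram in $\Pi$ is a component of some $\Pi_z$, and the root system $3D_8$ occurs.

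\subsection{A cusp of type $3D_8$}\label{subsec:cusp}
A diagram of type $\tilD_8$ consists of a path with five nodes, called its \emph{spine}, and two \emph{leaves} at each end of the spine. In the null vector, the leaves have coefficient $1$ and the other nodes have coefficient $2$.

Let $z$ be as in (d), with
\[
\Pi_z=B\sqcup P\sqcup P',
\]
where the three components are of type $\tilD_8$. Let $Q\subset M_z$ be the root lattice, which has index $8$. We call a root $\sigma\in L$ a \emph{section} if $\angs{\sigma,z}=1$ and $\angs{\sigma,r}\ge0$ for all $r\in\Pi_z$. A section is joined to exactly one leaf of each component, and is orthogonal to the rest of $\Pi_z$.

The roots $\sigma$ with $\angs{\sigma,z}=1$ form a torsor under $M_z$, by taking differences modulo $z$. The reflections in $\Pi_z$ generate an affine Weyl group, whose orbits on this torsor are the $Q$-cosets. Each orbit meets the closed fundamental alcove exactly once. Thus each $Q$-coset contains exactly one section, and there are eight sections.

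\begin{lemma}\label{lem:sections}
{\rm(1)} Every section is a Leech root.

{\rm(2)} Each leaf $x$ of $B$ is joined to exactly two sections. They are orthogonal, and are joined to opposite ends of $P$ and to opposite ends of $P'$.

{\rm(3)} Let $x,x'$ be the two leaves at one end of $B$, and let $\sigma,\sigma'$ be sections joined to $x,x'$, respectively. Then $\sigma$ and $\sigma'$ are orthogonal. They are joined to different leaves at the same end of one of $P,P'$, and to opposite ends of the other.
\end{lemma}

\begin{proof}
A section $\sigma$ is a positive root, so $\sigma=r+v$, where $r\in\Pi$ satisfies $\angs{r,z}=1$ and $v$ is a non-negative combination of $\Pi_z$. From
\[
-2=\angs{\sigma,r}+\angs{\sigma,v}=-2+\angs{r,v}+\angs{\sigma,v}
\]
we get $\angs{r,v}=\angs{\sigma,v}=0$, since both terms are non-negative. Hence $\angs{v,v}=0$, and $v$ is a multiple of $z$. Now $\angs{r,v}=0$ gives $v=0$. This proves (1).

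Let $\sigma\ne\sigma'$ be sections. Put $d_P=0$, $1$ or $2$ according as they are joined to the same leaf of $P$, to different leaves at one end, or to opposite ends. Define $d_B$ and $d_{P'}$ likewise. The projection of $\sigma-\sigma'\in M_z$ to the component $D_8\otimes\QQ$ given by $P$ is, respectively, zero, a vector weight or a half-spin weight. Its square-norm is $-d_P$. Therefore
\[
4+2\angs{\sigma,\sigma'}=d_B+d_P+d_{P'}.
\]
The right-hand side is even and at least $4$, because $\sigma-\sigma'\notin Q$. So $(d_B,d_P,d_{P'})$ is a permutation of $(0,2,2)$, $(1,1,2)$ or $(2,2,2)$. This gives (3). It also shows that two sections joined to the same leaf of $B$ are orthogonal and have $d_P=d_{P'}=2$. As $P$ has only two ends, each leaf of $B$ is joined to at most two of the eight sections, and (2) follows.
\end{proof}

\subsection{The graphs $\Theta_{20}$ and $\Theta_{22}$}\label{subsec:graphs}
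Let $x,x'$ be the two leaves at one end of $B$. Then $B\setminus\{x\}$ is of type $D_8$, and $B\setminus\{x,x'\}$ is of type $D_7$. Let $\Theta_{20}$ be the union of $P$, $P'$ and the two sections joined to $x$. Let $\Theta_{22}$ be obtained by adding the two sections joined to $x'$. Lemma~\ref{lem:sections} determines both graphs, which are drawn in Figure~\ref{fig:graphs}.

The graph $\Theta_{20}$ is a cycle of length $16$ with a pendant node attached to every fourth node. We call these four nodes of the cycle the \emph{corners}. The graph $\Theta_{22}$ is the complete graph on four vertices $v_1,\dots,v_4$, with each edge subdivided into a path
\[
v_i,\quad n_{ij},\quad m_{ij}=m_{ji},\quad n_{ji},\quad v_j .
\]

\begin{figure}
\begin{tikzpicture}[x=.75cm,y=.75cm]
\draw (0,0) rectangle (4,4);
\foreach \i in {0,...,4}{
 \fill (\i,0) circle (2pt); \fill (\i,4) circle (2pt);
 \fill (0,\i) circle (2pt); \fill (4,\i) circle (2pt);}
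\foreach \a/\b/\c/\d in {0/0/.8/.8,4/0/3.2/.8,4/4/3.2/3.2,0/4/.8/3.2}{
 \draw (\a,\b)--(\c,\d); \fill (\c,\d) circle (2pt);}
\coordinate (v1) at (7,0); \coordinate (v2) at (12,0);
\coordinate (v3) at (9.5,4.3); \coordinate (v4) at (9.5,1.45);
\foreach \p/\q in {v1/v2,v1/v3,v1/v4,v2/v3,v2/v4,v3/v4}{
 \draw (\p)--(\q);
 \foreach \t in {0,.25,.5,.75,1}{\fill ($(\p)!\t!(\q)$) circle (2pt);}}
\node[left] at (v1) {$v_1$}; \node[right] at (v2) {$v_2$};
\node[above] at (v3) {$v_3$}; \node[below] at (v4) {$v_4$};
\node[below] at (8.25,0) {$n_{12}$};
\node[below] at (9.5,0) {$m_{12}$};
\node[below] at (10.75,0) {$n_{21}$};
\end{tikzpicture}
\caption{The graphs $\Theta_{20}$ and $\Theta_{22}$}\label{fig:graphs}
\end{figure}

\begin{proposition}\label{prop:graphs}
The set of Leech roots orthogonal to $B\setminus\{x\}$ is $\Theta_{20}$, and the set of those orthogonal to $B\setminus\{x,x'\}$ is $\Theta_{22}$. Each set generates the corresponding orthogonal complement in $L$.
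\end{proposition}

\begin{proof}
Let $\sigma_1,\sigma_2$ be the sections joined to $x$, and let $\sigma_3$ be a section joined to $x'$. Suppose that $v\in L$ is orthogonal to $B\setminus\{x,x'\}$. After subtracting $\angs{v,x}\sigma_1+\angs{v,x'}\sigma_3$, we may assume that $v$ is orthogonal to $B$. Its class in $M_z/Q$ is that of $\sigma-\sigma_1$ for some section $\sigma$. The $B$-component of this class is trivial, so $\sigma\in\{\sigma_1,\sigma_2\}$. Then $v-(\sigma-\sigma_1)$ is an integral combination of $P\cup P'$. If the original $v$ is orthogonal to $x'$, then $\sigma_3$ was not used. This proves the last assertion for both graphs.

Let $u$ be the combination of the nodes of $\Theta_{20}$ with coefficient $9$ at the corners, $15/2$ at their neighbors on the cycle, $7$ at the remaining nodes of the cycle, and $4$ at the pendant nodes. For $\Theta_{22}$, we put
\begin{equation}\label{eq:u}
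u:=\frac{11}{2}\sum v_i+4\sum n_{ij}+\frac72\sum m_{ij}.
\end{equation}
In both cases $\angs{u,r}=1$ for every node $r$ of the graph. Hence $u$ is the orthogonal projection of $\weyl$ to the span of the graph. A further Leech root $r$ in this span would satisfy $\angs{r,u}=\angs{r,\weyl}=1$. This is impossible, because its products with the nodes are non-negative integers and all coefficients of $u$ exceed $1$.
\end{proof}

\begin{remark}
Both graphs are known. The graph $\Theta_{22}$ is part of the Coxeter diagram of Vinberg and Kaplinskaya~\cite{VK}; see also~\cite[Chapter~28]{CS}. For $\Theta_{20}$, see the diagram of the lattice $U(2)\oplus E_8\oplus E_8$ in~\cite{AE}.
\end{remark}

\section{N\'eron--Severi lattice and automorphism group}\label{sec:NS}
From here to the end of Section~\ref{sec:relations}, we assume that $S_X\cong S_k$. We embed $S_X$ into $L$ in Section~\ref{subsec:embedding}, and identify $\Aut(X)$ with a group of isometries in Section~\ref{subsec:Torelli}. Section~\ref{subsec:Borcherds} describes its action on the induced tessellation. In Section~\ref{subsec:MW}, we compute $\mr(X)$.

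\subsection{Embedding $S_X$ into $L$}\label{subsec:embedding}
Keep the notation of Section~\ref{subsec:graphs}. For $k=1$, put $I:=B\setminus\{x,x'\}$. For $k=2$, let $I$ be a subdiagram of type $A_6$ in $B\setminus\{x\}$. Choose a node $y_0$ on the spine of $P$. Let $R_0$ be the lattice generated by $I$, and put $R:=R_0\oplus\ZZ y_0$. Thus
\[
R\cong D_7\oplus A_1\quad(k=1),\qquad R\cong A_6\oplus A_1\quad(k=2),
\]
and $\rank R=9-k$.

The discriminant form of $R$ is $-7a^2/4-b^2/2$ on $\ZZ/4\times\ZZ/2$, or $-6a^2/7-b^2/2$ on $\ZZ/7\times\ZZ/2$, with values in $\QQ/2\ZZ$. Neither form has a nonzero isotropic element, so $R$ is primitive in $L$. The automorphism group of each form is $\{\pm1\}$. Since $\OG(R)=W(R)\times\{\pm1\}$, an isometry of $R$ acts trivially on the discriminant group if and only if it belongs to $W(R)$.

The lattice $D_7\oplus A_1$ embeds primitively into $E_8\oplus E_8$ with complement $\angs{-4}\oplus E_7$. The lattice $A_6\oplus A_1$ embeds primitively into $E_8$ with complement $\angs{-14}$. Hence $R^\perp\subset L$ has the same signature and discriminant form as $S_k$. These data determine an even indefinite lattice whose rank exceeds the number of generators of its discriminant group by at least $2$~\cite[Corollary~1.13.3]{Nikulin79}. Therefore $R^\perp\cong S_k$.

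We identify $S_X$ with $R^\perp$, so that the positive cone of $X$ is $\PPP_X:=\PPP_L\cap(S_X\otimes\RR)$. The cone $N_X\subset\PPP_X$ of nef classes is a chamber of the Weyl group of $S_X$. We choose the identification so that $N_X$ contains
\[
F_0:=\Cham_{I\cup\{y_0\}}.
\]
The interior of $N_X$ is denoted by $N_X^\circ$.

\subsection{The action of $\Aut(X)$ on $S_X$}\label{subsec:Torelli}
\begin{proposition}\label{prop:Torelli}
The group $\Aut(X)$ maps isomorphically onto the group of isometries of $S_X$ that preserve $N_X$.
\end{proposition}

\begin{proof}
We use the Torelli theorem~\cite[Chapters~7 and~15]{Huybrechts}. Let $T_X$ be the transcendental lattice. An isometry $g$ of $S_X$ acts on the discriminant group by a sign $\varepsilon(g)$. So $g$ and the scalar $\varepsilon(g)$ on $T_X$ define a Hodge isometry of $H^2(X,\ZZ)$. If $g$ preserves $N_X$, then it comes from an automorphism.

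The kernel of the action on $S_X$ is finite. Suppose that it contains an element $h$ of prime order $p$. Then $h$ acts nontrivially on $T_X$. Since the Hodge structure $T_X\otimes\QQ$ is irreducible, we have $1+h+\dots+h^{p-1}=0$ on $T_X$. But $h$ acts trivially on the discriminant group, which is therefore killed by $p$. This is a contradiction, as its exponent is $4$ or $14$.
\end{proof}

For $g\in\Aut(X)$, the action on $S_X$ and the scalar $\varepsilon(g)$ on $R$ define an element $\tilde g\in\OG^+(L)$. Taking its image in $\Aut(\Cham)$, we obtain a homomorphism
\[
\pi\colon\Aut(X)\to\Aut(\Cham).
\]

\subsection{Borcherds' method}\label{subsec:Borcherds}
Since $R$ is generated by roots, both $\PPP_X$ and $N_X$ are unions of faces. A face $F$ lies in $\PPP_X$ if and only if $\Phi_F$ contains the roots of $R$. From now on, the \emph{codimension} of such a face means its codimension in $\PPP_X$, which is $\rank\Phi_F-\rank R$. A face of codimension $0$ is called a \emph{tile}. For example, $F_0$ is a tile.

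The group $\Aut(X)$ permutes the faces in $N_X$. If $F$ has label $J$, then $gF$ has label $\pi(g)J$.

\begin{lemma}\label{lem:transport}
Let $F,F'\subset N_X$ be tiles with labels $J,J'$, and let $\alpha\in\Aut(\Cham)$ satisfy $\alpha J=J'$. Then there is exactly one $g\in\Aut(X)$ with $gF=F'$ and $\pi(g)=\alpha$.
\end{lemma}

\begin{proof}
Write $F=\gamma\Cham_J$ and $F'=\gamma'\Cham_{J'}$ with $\gamma,\gamma'\in W(L)$. The isometry $h:=\gamma'\alpha\gamma^{-1}$ maps $F$ to $F'$, and so preserves $S_X$ and $R$. Its restriction $g$ to $S_X$ maps an interior point of $N_X$ into $N_X$. Hence $g\in\Aut(X)$. The isometry $h^{-1}\tilde g$ is trivial on $S_X$, and therefore on the discriminant group of $R$. So it lies in $W(R)$, and $\pi(g)=\alpha$.

If $gF=F$ and $\pi(g)=1$, then $\tilde g$ lies in the stabilizer of $F$ in $W(L)$. This stabilizer is $W(R)$, so $g=1$.
\end{proof}

Each tile has finitely many faces, and each face lies in finitely many tiles. With fact (a), we obtain the following.

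\begin{corollary}\label{cor:cocompact}
The group $\Aut(X)$ acts on the set of faces in $N_X$ with finitely many orbits and with finite stabilizers. \qed
\end{corollary}

\subsection{Mordell--Weil ranks}\label{subsec:MW}
Let $\Phi$ be a root system of type $\mathrm{ADE}$, and let $\Psi$ be a sublattice of its root lattice generated by roots. We define
\[
\delta(\Psi,\Phi):=\rank\Phi-\rank\Psi-\rank(\Phi\cap\Psi^\perp).
\]
If $\Psi$ is irreducible, then this number depends only on the component of $\Phi$ that contains $\Psi$. Table~\ref{table:delta} lists all cases for $\Psi=D_7,A_6,A_1$. It is read off from the standard coordinates; see also~\cite{Nishiyama}.

\begin{table}
\[
\begin{array}{c|l|l|l}
\Psi&\Phi&\Phi\cap\Psi^\perp&\delta(\Psi,\Phi)\\ \hline
D_7&D_n\ (n\ge7)&D_{n-7}&1\text{ if }n=8,\text{ otherwise }0\\
   &E_8&\emptyset&1\\ \hline
A_6&A_n\ (n\ge6)&A_{n-7}&0\text{ if }n=6,\text{ otherwise }1\\
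   &D_n\ (n\ge7)&D_{n-7}&2\text{ if }n=8,\text{ otherwise }1\\
   &E_7,\ E_8&\emptyset,\ A_1&1\\ \hline
A_1&A_n\ (n\ge1)&A_{n-2}&0\text{ if }n=1,\text{ otherwise }1\\
   &D_n\ (n\ge4)&A_1+D_{n-2}&0\\
   &E_6,\ E_7,\ E_8&A_5,\ D_6,\ E_7&0
\end{array}
\]
\caption{Values of $\delta$. Here $A_{-1}$, $A_0$, $D_0$, $D_1$ are empty, $D_2=2A_1$, and $D_3=A_3$.}\label{table:delta}
\end{table}

\begin{lemma}\label{lem:delta}
For every embedding of $R$ into the root lattice of $\Phi$, we have $\delta(R,\Phi)\le k+1$. If equality holds, then $\Phi$ has a component $D_8$ or $E_8$, and also a component $A_n$.
\end{lemma}

\begin{proof}
We have
\[
\delta(R,\Phi)=\delta(R_0,\Phi)+\delta(\ZZ y_0,\Phi\cap R_0^\perp).
\]
The first term is at most $k$. If it equals $k$, then the component containing $R_0$ is $D_8$ or $E_8$, and $\Phi\cap R_0^\perp$ is the union of the other components. The second term is at most $1$. If it equals $1$, then $y_0$ lies in a component of type $A_n$ of $\Phi\cap R_0^\perp$.
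\end{proof}

\begin{proposition}\label{prop:mr}
We have $\mr(X)=k$, and this rank is attained by a fibration with a section.
\end{proposition}

\begin{proof}
Genus one fibrations correspond to primitive isotropic nef classes $f\in S_X$. By the Shioda--Tate formula, the Mordell--Weil rank is the rank of $(f^\perp\cap S_X)/\ZZ f$ minus the rank of its root system~\cite[Chapter~11]{Huybrechts}. The lattice $R$ embeds into $M_f$, and its orthogonal complement there is exactly $(f^\perp\cap S_X)/\ZZ f$. The root system $\Phi$ of $M_f$ is thus nonempty, and has rank $24$. So the Mordell--Weil rank equals $\delta(R,\Phi)$. By Lemma~\ref{lem:delta} and fact (c), it is at most $k$.

The vector $z$ of Section~\ref{subsec:cusp} lies in the closure of $F_0$, so it is nef. For $f=z$ we have $\Phi=3D_8$, and the rank is $k$. A section joined to $x$ belongs to $S_X$ and has product $1$ with $z$. Hence this fibration has a section in the geometric sense.
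\end{proof}

\section{Inner faces}\label{sec:faces}
In Section~\ref{subsec:dual}, we construct a contractible complex of dimension at most $k+1$ on which $\Aut(X)$ acts. In Section~\ref{subsec:marked}, we find a cycle of dimension $k+1$ in it. Theorem~\ref{thm:main} is deduced in Section~\ref{subsec:proofmain}.

\subsection{The dual complex}\label{subsec:dual}
\begin{definition}
A face $F\subset N_X$ is \emph{inner} if no root of $\Phi_F$ is orthogonal to $R$.
\end{definition}

Equivalently, the relative interior of $F$ lies in $N_X^\circ$. If $F$ is inner, then so is every face of $\PPP_X$ containing $F$.

Let $\KKK$ be the order complex of the set of inner faces, ordered by inclusion. For an inner face $F$ of codimension $j$, the faces of $\PPP_X$ containing $F$ correspond to the cones of an essential central hyperplane arrangement in $\RR^j$. They therefore span a $j$-dimensional ball $F^*\subset\KKK$. These balls give $\KKK$ the structure of a regular cell complex, and $G^*\subset F^*$ holds if and only if $G\supset F$.

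\begin{proposition}\label{prop:K}
The complex $\KKK$ is contractible, and $\dim\KKK\le k+1$.
\end{proposition}

\begin{proof}
The \emph{star} of an inner face $F$ is the union of the relative interiors of the faces of $\PPP_X$ containing $F$. It is a convex open subset of $N_X^\circ$. The stars cover $N_X^\circ$, and a nonempty intersection of two stars is a star. By the nerve theorem, $\KKK$ is homotopy equivalent to the convex set $N_X^\circ$. The codimension of an inner face $F$ equals $\delta(R,\Phi_F)$, so the bound follows from Lemma~\ref{lem:delta}.
\end{proof}

\subsection{Marked faces}\label{subsec:marked}
\begin{definition}
A subset of $\Pi$ is \emph{marked} if it has the form $J\sqcup e$, where $J$ is of type $D_8$, and $e$ is a pair of adjacent nodes on the spine of a diagram $P\subset\Pi\cap J^\perp$ of type $\tilD_8$.
\end{definition}

A marked set is spherical of type $D_8+A_2$, and $\Aut(\Cham)$ permutes the marked sets.

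Let $J\sqcup e$ be marked. By facts (c) and (d), the null vector of $P$ defines a cusp of type $3D_8$. The diagram $J$ is orthogonal to this vector, so it is obtained by deleting a leaf from another component $B$ of the cusp. Thus Proposition~\ref{prop:graphs} applies, and $\Pi\cap J^\perp$ is a copy of $\Theta_{20}$. This graph contains exactly four diagrams of type $\tilD_8$. Their spines are the four sides of the $16$-cycle, each running from one corner to the next. We draw two conclusions.
\begin{enumerate}
\item[(M1)] A set $J\sqcup e'$ is marked if and only if $e'$ is an edge of the $16$-cycle.
\item[(M2)] The diagram $P$, and hence $B$, is determined by $J\sqcup e$.
\end{enumerate}

\begin{lemma}\label{lem:even}
Let $K$ be obtained from a marked set $J\sqcup e$ by deleting a node of $e$ or an end node of $J$. Then the number of marked sets containing $K$ is even.
\end{lemma}

\begin{proof}
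Suppose that $K=J\sqcup\{y\}$ with $y\in e$. By (M1), the marked sets containing $K$ correspond to the two edges of the $16$-cycle at $y$.

Suppose that $K=J_0\sqcup e$, where $J_0$ is of type $D_7$ or $A_7$. A marked set containing $K$ has the form $J'\sqcup e$, where $J'=J_0\cup\{\xi\}$ and $\xi$ is an end node of $J'$. Let $P$ and $B$ be the diagrams attached to it by (M2). We have $J'=B\setminus\{\xi'\}$ for a leaf $\xi'$ of $B$. The end nodes of $J'$ are the other three leaves of $B$, so $\xi$ is a leaf too. Put
\[
J'':=B\setminus\{\xi\}=J_0\cup\{\xi'\}.
\]
Then $J''\sqcup e$ is marked and contains $K$, and the diagrams attached to it are again $P$ and $B$. Therefore $J'\sqcup e\mapsto J''\sqcup e$ is an involution without fixed points on the marked sets containing $K$.
\end{proof}

Let $\ZZZ$ be the set of faces in $N_X$ whose label is marked. Suppose that $F\in\ZZZ$. By Table~\ref{table:delta}, the lattice $R_0$ lies in the component $D_8$ of $\Phi_F$, and no root of this component is orthogonal to $R_0$. So $y_0$ lies in the component $A_2$. It follows that $F$ is inner, and its codimension is $10-\rank R=k+1$.

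\begin{proposition}\label{prop:cycle}
The sum $c:=\sum_{F\in\ZZZ}F^*$ is a nonzero, $\Aut(X)$-invariant, locally finite cycle of $\KKK$ with coefficients in $\FF_2$.
\end{proposition}

\begin{proof}
In the notation of Section~\ref{subsec:embedding}, take an edge $e$ of the spine of $P$ containing $y_0$. The set $(B\setminus\{x\})\sqcup e$ is marked, and it is the label of a face of $F_0$. Hence $c\ne0$. The invariance holds because $\Aut(X)$ acts on labels through $\pi$.

It remains to show that an inner face $G$ of codimension $k$ has an even number of walls in $\ZZZ$. We may assume that it has at least one. Then its label $K$ is obtained from a marked set $J\sqcup e$ by deleting one node. The root system $\Phi_G$ contains a system of type $A_6$, because it contains the roots of $R_0$. Deleting a node of $J$ other than an end node leaves one of
\[
A_1+D_6,\quad A_2+D_5,\quad A_3+D_4,\quad A_4+A_3,\quad A_5+2A_1,
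\]
and none of these contains $A_6$. So Lemma~\ref{lem:even} applies to $K$. By fact (b), the walls of $G$ in $\ZZZ$ correspond bijectively to the marked sets containing $K$. Their number is therefore even.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proofmain}
The equality $\mr(X)=k$ is Proposition~\ref{prop:mr}. Let $\Gamma$ be a torsion-free subgroup of finite index in $\Aut(X)$. By Corollary~\ref{cor:cocompact}, it permutes the cells of $\KKK$ freely and with finitely many orbits. By Proposition~\ref{prop:K}, the finite complex $\KKK/\Gamma$ is a classifying space for $\Gamma$ of dimension at most $k+1$.

The cycle $c$ is the pull-back of a nonzero cellular $(k+1)$-cycle of $\KKK/\Gamma$. The latter is not a boundary, since there are no cells of dimension $k+2$. Hence $H_{k+1}(\Gamma,\FF_2)\ne0$, and the cohomological dimension of $\Gamma$ is $k+1$. \qed

\section{Generators and relations}\label{sec:relations}
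In this section $k=1$. Thus $I$ is of type $D_7$, and $\Theta:=\Pi\cap I^\perp$ is the graph $\Theta_{22}$. In Section~\ref{subsec:extensions}, we find the ways of enlarging $I$ to a diagram of type $D_8$ or $E_8$. This recovers a part of~\cite{VK} in the form that we need. In Section~\ref{subsec:trees}, we construct two trees, from which Theorem~\ref{thm:Coxeter} follows in Section~\ref{subsec:proofCoxeter}.

\subsection{Diagrams containing $I$}\label{subsec:extensions}
Let $A\subset\Aut(\Cham)$ be the stabilizer of $I$. The automorphism group of $\Theta$ is the symmetric group $\SSSS_4$, which permutes $v_1,\dots,v_4$.

\begin{lemma}\label{lem:A}
The action of $A$ on $\Theta$ gives an isomorphism $A\cong\SSSS_4$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:graphs}, an automorphism of $\Theta$ defines an isometry of $I^\perp$. It acts by $\pm1$ on the discriminant group $\ZZ/4$. The nontrivial automorphism of the diagram $I$ acts on that group by $-1$. Hence the isometry has a unique extension to $L$ preserving $I$. The extension fixes $\weyl$, because $I\cup\Theta$ spans $L\otimes\QQ$ and all its elements have product $1$ with $\weyl$.
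\end{proof}

Let $\Xi$ be the set of $\xi\in\Pi$ such that $I\cup\{\xi\}$ is of type $D_8$ or $E_8$. For $\xi\in\Xi$, put $\Theta_\xi:=\Theta\cap\xi^\perp$.

\begin{lemma}\label{lem:Xi}
The set $\Xi$ consists of two $A$-orbits, with representatives $\xi_D$ and $\xi_E$ as in Table~\ref{table:Xi}.
\end{lemma}

\begin{table}
\[
\begin{array}{c|c|c|c|c}
\xi&I\cup\{\xi\}&\Theta\setminus\Theta_\xi&\Theta_\xi&\text{stabilizer in }A\\ \hline
\xi_D&D_8&m_{14},\ m_{23}&\Theta_{20}&\angs{(14),\,(12)(34)}\\
\xi_E&E_8&m_{12},\ n_{31},\ n_{42}&\text{a tree}&\angs{(12)(34)}
\end{array}
\]
\caption{The two orbits in $\Xi$}\label{table:Xi}
\end{table}

\begin{proof}
An element $\xi\in\Xi$ is determined by its products with $\Theta$. Indeed, two elements with the same products differ by a vector of $R_0$. They then define the same class in $R_0^\vee/R_0$, so they are joined to the same end node of $I$, and are equal.

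We have $\weyl=u-\varrho$, where $u$ is given by~\eqref{eq:u} and $\varrho$ is half the sum of the positive roots of $R_0$. The coefficient of $\varrho$ is $6$ at the end of the long arm of $I$, and $21/2$ at the two other end nodes. Hence $\angs{\xi,u}=7$ in type $D_8$, and $\angs{\xi,u}=23/2$ in type $E_8$. Let $a,b,c\ge0$ be the products of $\xi$ with $\sum v_i$, $\sum n_{ij}$ and $\sum m_{ij}$. Then $11a+8b+7c$ is $14$ or $23$, which forces
\[
(a,b,c)=(0,0,2)\quad\text{or}\quad(a,b,c)=(0,2,1),
\]
respectively.

The path from $v_i$ to $v_j$ is the spine of a diagram $\tilD_8$ in $\Theta$. Let $z_{ij}$ be its null vector. The diagrams of opposite edges are orthogonal, so
\[
z_{12}-z_{34}=z_{13}-z_{24}=z_{14}-z_{23}=0.
\]
Assign to each node of $\Theta$ the triple of its coefficients in these three relations. The triples of the nodes joined to $\xi$, counted with multiplicity, must add up to zero. The nodes $m_{12}$ and $m_{34}$ have triples $(2,0,0)$ and $(-2,0,0)$, and similarly for the other $m_{ij}$. So in type $D_8$, the root $\xi$ is joined to the midpoints of two opposite edges.

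In type $E_8$, we may assume by Lemma~\ref{lem:A} that $\xi$ is joined to $m_{12}$. The first entry of the triple of any $n_{ij}$ is $\pm1$ or $\pm2$. Hence both nodes $n_{ij}$ joined to $\xi$ have first entry $-1$. The candidates are
\[
n_{31}\colon(-1,2,-1),\quad n_{32}\colon(-1,1,-2),\quad
n_{41}\colon(-1,-1,2),\quad n_{42}\colon(-1,-2,1).
\]
The only possible pairs are $\{n_{31},n_{42}\}$ and $\{n_{32},n_{41}\}$, which are interchanged by $(12)$.

Thus each type gives at most one orbit. Type $D_8$ occurs by the choice of $I$. For type $E_8$, delete $m_{12},n_{31},n_{42},m_{34}$ from $\Theta$. What remains is a pair of orthogonal diagrams of type $\tilE_8$. By facts (c) and (d), the diagram $I$ lies in a third diagram of type $\tilE_8$, in which it can be enlarged to $E_8$. The last two columns of the table are now read off from Figure~\ref{fig:graphs}.
\end{proof}

\subsection{Two trees}\label{subsec:trees}
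Let $F$ be an inner face. The root $y_0$ is orthogonal to no root of $\Phi_F\cap R_0^\perp$, so this system is $A_1$ or $A_2$. By Table~\ref{table:delta}, we have
\begin{equation}\label{eq:types}
\Phi_F=\Phi'+\Phi'',\qquad \Phi'\in\{D_7,D_8,E_8\},\quad \Phi''\in\{A_1,A_2\},
\end{equation}
where $\Phi'$ contains the roots of $R_0$ and $\Phi''$ contains $y_0$.

A \emph{mirror} is a hyperplane of $\PPP_X$ spanned by an inner face of type $D_8+A_1$ or $E_8+A_1$. Let $\MMM$ be the set of mirrors. For such a face, the element $-1$ of the Weyl group of $\Phi'$ preserves $R$, and acts on $S_X$ as the reflection in the mirror. It interchanges two tiles in $N_X$, so this reflection belongs to $\Aut(X)$. By~\eqref{eq:types}, an inner face lies in at most one mirror. Thus distinct mirrors do not meet in $N_X^\circ$.

The mirrors cut $N_X^\circ$ into convex regions. The regions and the mirrors are the vertices of a tree, in which a region is joined to the mirrors bounding it. Let $\Omega$ be the region containing the interior of $F_0$, and let $H\subset\Aut(X)$ be its stabilizer. For a mirror $\mu$ bounding $\Omega$, let $H_\mu$ be its stabilizer in $H$, and let $s_\mu$ be the reflection in $\mu$.

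The reflections show that $\Aut(X)$ is transitive on the regions. The stabilizer of $\mu$ in $\Aut(X)$ is $H_\mu\times\angs{s_\mu}$, and it interchanges the two edges at $\mu$. The quotient of the tree is therefore a star, with one edge for each $H$-orbit of mirrors bounding $\Omega$. Bass--Serre theory~\cite[Chapter~I, \S4]{Serre} gives the following.

\begin{lemma}\label{lem:star}
The group $\Aut(X)$ is obtained from $H$ by adjoining one generator $s_\mu$ for a representative $\mu$ of each $H$-orbit of mirrors bounding $\Omega$. The only additional relations are $s_\mu^2=1$ and $s_\mu h=hs_\mu$ for $h\in H_\mu$. \qed
\end{lemma}

By~\eqref{eq:types}, the faces meeting $\Omega$ are tiles, and walls of type $D_7+A_2$. Let $T$ be the graph with these tiles as vertices and these walls as edges. The argument of Proposition~\ref{prop:K}, applied to the convex set $\Omega$, shows that $T$ is a tree.

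\begin{lemma}\label{lem:cover}
Every vertex of $T$ has label $I\cup\{y\}$ for some $y\in\Theta$. The resulting map $T\to\Theta$ is a universal covering, and $H$ is identified with the group of all lifts to $T$ of automorphisms of $\Theta$.
\end{lemma}

\begin{proof}
Suppose that a vertex $F$ has label $I\cup\{y\}$, as $F_0$ does. The edges at $F$ have labels $I\cup\{y,y'\}$, where $y'$ runs over the neighbors of $y$ in $\Theta$. In the reflection arrangement of type $A_2$, the two halves of a reflecting line have different labels. Hence the tile across this wall has label $I\cup\{y'\}$. As $T$ is connected, we obtain a covering $T\to\Theta$.

For $g\in H$, the element $\pi(g)$ preserves $I$, and the action of $g$ on $T$ lifts that of $\pi(g)\in A$ on $\Theta$. A lift of an automorphism is determined by the image of one vertex. Lemmas~\ref{lem:transport} and~\ref{lem:A} now show that each lift is induced by exactly one element of $H$.
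\end{proof}

\begin{lemma}\label{lem:mirrors}
The mirrors bounding $\Omega$ correspond $H$-equivariantly to the pairs $(\xi,T')$, where $\xi\in\Xi$ and $T'$ is a connected component of the preimage of $\Theta_\xi$ in $T$.
\end{lemma}

\begin{proof}
Let $F$ be a vertex of $T$ over $y$. Its inner walls that span mirrors have labels $I\cup\{\xi,y\}$, where $\xi\in\Xi$ and $y\in\Theta_\xi$. By~\eqref{eq:types}, the inner walls of such a wall have labels $I\cup\{\xi,y,y'\}$, where $y'$ is a neighbor of $y$ in $\Theta_\xi$. Near a general point of a face of the latter kind, the tessellation is cut out by two hyperplanes. One is the mirror, and the other is spanned by the edge of $T$ at $F$ over $\{y,y'\}$. Hence the mirror continues along the neighboring tile over $y'$, as the wall with label $I\cup\{\xi,y'\}$. Finally, the intersection of a mirror with $N_X^\circ$ is convex and meets no other mirror. So any two walls in it are connected by a sequence of these steps.
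\end{proof}

\subsection{Proof of Theorem~\ref{thm:Coxeter}}\label{subsec:proofCoxeter}
The path $v_3,n_{34},m_{34}$ is a strict fundamental domain for $\SSSS_4$ on $\Theta$. Choose a lift $\ell$ of this path to $T$. By Lemma~\ref{lem:cover}, it is a strict fundamental domain for $H$, and the stabilizers of its three vertices map isomorphically onto
\[
\angs{(14),(12)},\qquad\angs{(12)},\qquad\angs{(12),(12)(34)}.
\]
Let $g_1,g_2,g_3$ be the lifts of $(14)$, $(12)$, $(12)(34)$ in these stabilizers. Then $H$ is the amalgam of $\SSSS_3$ and $(\ZZ/2)^2$ over $\ZZ/2$:
\[
H=\angs{\,g_1,g_2,g_3\mid g_i^2=(g_1g_2)^3=(g_2g_3)^2=1\,}.
\]

Each graph $\Theta_\xi$ is connected, so the covering group of $T\to\Theta$ is transitive on the components of its preimage. By Lemmas~\ref{lem:Xi} and~\ref{lem:mirrors}, there are two $H$-orbits of mirrors bounding $\Omega$. Both $\Theta_{\xi_D}$ and $\Theta_{\xi_E}$ contain the path $v_3,n_{34},m_{34}$. As representatives $\mu_D$ and $\mu_E$, we take the mirrors given by the components containing $\ell$.

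The component for $\mu_D$ is the universal covering of $\Theta_{20}$, which is a line with pendant nodes. The group $H_{\mu_D}$ consists of the lifts of $\angs{(14),(12)(34)}$ preserving it. This group acts on the line with fundamental domain $\ell$, and the stabilizers of the two ends of $\ell$ are $\angs{g_1}$ and $\angs{g_3}$. Hence $H_{\mu_D}=\angs{g_1,g_3}$.

The component for $\mu_E$ maps isomorphically onto the tree $\Theta_{\xi_E}$. The stabilizer $\angs{(12)(34)}$ of $\xi_E$ fixes $m_{34}$, so $H_{\mu_E}=\angs{g_3}$.

Put $g_4:=s_{\mu_D}$ and $g_5:=s_{\mu_E}$. Lemma~\ref{lem:star} gives the asserted presentation. \qed

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
By Theorem~\ref{thm:Coxeter}, we have
\[
\Aut(X)=\angs{g_1,g_2,g_3,g_4}*_{\angs{g_3}}\angs{g_3,g_5}.
\]
The first factor is the reflection group of a compact hyperbolic quadrilateral with angles $\pi/3,\pi/2,\pi/2,\pi/2$. It has a closed surface group of genus at least $2$ as a subgroup of finite index. The second factor is finite. An amalgam of hyperbolic groups over a finite group is hyperbolic, and a virtually free group contains no such surface group.
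\end{proof}

\section{Finiteness of the exceptions}\label{sec:finite}
We prove Proposition~\ref{prop:finite}. Let $X$ be a $K3$ surface with $S_X\cong U\oplus M(-1)$, where $M$ is even and positive-definite of rank $m\le18$ and determinant $d$. If $m=0$, then $\Aut(X)$ is finite and~\eqref{eq:Mukai} holds. Assume that $m\ge1$.

Since $S_X$ is isotropic, a torsion-free subgroup of finite index in $\Aut(X)$ is the fundamental group of a non-compact hyperbolic manifold of dimension $m+1$. Hence $\vcd\Aut(X)\le m$. Suppose that the genus of $M$ contains a lattice $M'$ with no vector of square-norm $2$. Then $S_X\cong U\oplus M'(-1)$ by~\cite[Corollary~1.13.3]{Nikulin79}. So $\mr(X)=m$, and~\eqref{eq:Mukai} holds.

There are only finitely many lattices of given rank and determinant. It thus suffices to show that $M'$ exists when $d$ is large. This is clear for $m=1$. For $m\ge2$, put $q(v):=\angs{v,v}/2$. By Siegel's formula~\cite[Chapter~6]{Kitaoka}, the weighted mean over the genus of the number of solutions of $q(v)=1$ is
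\[
c_m\,d^{-1/2}\prod_p\alpha_p .
\]
Here $c_m$ depends only on $m$, and $\alpha_p$ is the limit of $p^j\operatorname{vol}\{v\in M\otimes\ZZ_p\mid q(v)\equiv1 \bmod p^j\}$ as $j\to\infty$.

Multiplying $v$ by a unit shows that this volume is unchanged when $1$ is replaced by the square of a unit. Such squares occupy at least $p^j/8$ residue classes, so $\alpha_p\le8$. Hence $\prod_{p\mid2d}\alpha_p=O(d^{\epsilon})$ for every $\epsilon>0$. For $p\nmid2d$, we have
\[
\alpha_p=1-\chi(p)p^{-m/2}\quad(m\text{ even}),\qquad
\alpha_p=1+\chi(p)p^{-(m-1)/2}\quad(m\text{ odd}),
\]
where $\chi$ is a real character modulo $8d$, which is odd for $m=2,3$. The product of these factors is bounded if $m\ge4$. It is at most $L(1,\chi)$ if $m=3$, and equals $L(1,\chi)^{-1}$ if $m=2$. Both are $O(d^\epsilon)$, the latter by Siegel's theorem~\cite[Chapter~21]{Davenport}. The mean therefore tends to $0$ as $d\to\infty$, and $M'$ exists for all large $d$. \qed

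\end{document}
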